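\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\co}{\colon\thinspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Tetrahedral moves and quadruple points]
{Tetrahedral moves of surface-knot diagrams and
quadruple points of regular homotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\sloppy

\begin{abstract}
We determine the least number of tetrahedral moves needed to realize an
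isotopy of a surface-link by Roseman moves: it is the length of a class in a
quotient of a quandle chain group. Consequently the tetrahedral move is
superfluous exactly for the surface-knots with infinite cyclic group.
The same method shows that, for a closed connected orientable surface in
$3$-space, the parity of Max--Banchoff and Nowik is the only obstruction to
avoiding quadruple points in a regular homotopy.
\end{abstract}

\maketitle

\section{Introduction}

By a \textit{surface-link} we mean a non-empty closed oriented surface embedded
in $\R^4$. It is a \textit{surface-knot} if it is connected, and a
\textit{$2$-knot} if it is a sphere. Its generic projection to $\R^3$ has double
curves, triple points and branch points, and becomes a \textit{diagram} once the
relative heights of the sheets are recorded. Roseman \cite{R} showed that
diagrams of isotopic surface-links are connected by local moves of seven types.
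Exactly one of these, the \textit{tetrahedral move} $T2$, passes through a
quadruple point: four sheets bound a small tetrahedron, which shrinks to a point
and reappears inverted. This move is the counterpart of the third Reidemeister
move, and it is the source of the $3$-cocycle condition in quandle cohomology
\cite{CJKLS}.

Several authors have asked which moves are really needed between two given
diagrams. Satoh \cite{Satoh}, for a torus, and Takase and Tanaka \cite{TT}, for
every $2$-knot, found diagrams without branch points that cannot be connected
without creating some. The argument of \cite{TT} rests on counting quadruple
points. The need for other moves was studied in
\cite{Jablonowski,Kawamura,KOT}; in particular, Kawamura, Oshiro and Tanaka
\cite{KOT} found a pair of diagrams of a $2$-knot which requires a tetrahedral
move. For surfaces immersed in $\R^3$, Max and Banchoff \cite{MB} proved that a
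generic sphere eversion has an odd number of quadruple points. Nowik \cite{Nowik}
proved that, for any closed surface, the parity of this number depends only on
the ends of the regular homotopy, and in \cite{Nowik2} he bounded the spaces of
finite order invariants of immersions without quadruple points. These results
concern obstructions. We know of no earlier general criterion which guarantees
that quadruple points can be avoided.

In this paper we determine exactly how many quadruple points are needed. An
isotopy $\gamma$ of a surface-link has a class $\tau(\gamma)$ in an abelian
group $\cT$, given by explicit generators and relations in terms of the
fundamental quandle. We prove that the least number of tetrahedral moves which
realize $\gamma$ up to homotopy is the word length of $\tau(\gamma)$, and that
every element of $\cT$ occurs (Theorem~\ref{thm:main}). It follows that the
tetrahedral move is superfluous for a surface-link if and only if its group is
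infinite cyclic (Corollary~\ref{cor:cyclic}). Thus any diagram of an unknotted
surface-knot can be trivialized without this move, whereas every classical knot,
even the trivial one, has diagrams which require the third Reidemeister move
\cite{Hagge}. We also obtain the corresponding formula for the branch-free
setting of \cite{Satoh,TT} (Theorem~\ref{thm:regular}), and a converse to the
theorems of Max--Banchoff and Nowik (Theorem~\ref{thm:immersion}).

The lower bound uses known ideas. The chain complex comes from
\cite{FRS,CJKLS} and its geometric reading from \cite{FRS,CKS}. Quandle colourings were
used to detect moves in \cite{CESS,KOT}, and the relations among quadruple points
come from the degenerations studied in \cite{Goryunov,Nowik2}. The main point is
the upper bound. We replace a tetrahedral move by a bunch of balloons tied to the
surface with thin tubes, much as a $\Delta$-move of a link is replaced by
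Borromean rings tied on with bands \cite{MN,Habiro}. A dimension count shows that
the tubes can be moved freely without creating quadruple points. As a result
tetrahedral moves commute with each other, and an algebraic cancellation between
them can be carried out geometrically.

All maps and submanifolds are smooth, spaces of them carry the
$C^\infty$ topology, and corners are rounded without comment. The following
conventions are used.
\begin{itemize}
\item
The map $\pi\co\R^4\to\R^3$ forgets the last coordinate, called the
\textit{height}. Its fibres are the \textit{vertical lines}, and the image of a
set is its \textit{shadow}.
\item
A point of a surface $F\subset\R^4$ is \textit{singular} if $\pi|F$ is not an
immersion there. Near any other point the projected sheet has a
\textit{positive} and a \textit{negative side}, determined by the orientations.
\item
A \textit{region} of $F$ is a component of $\R^3-\pi(F)$.
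\end{itemize}

\section{Counting quadruple points}\label{sec:count}

For a closed surface $F\subset\R^4$ and $z\in\R^3$, let $m_F(z)$ be the number of
points of $F$ on the line $\pi^{-1}(z)$. Each point is counted with its order of
contact, that is, the least order to which a local equation of $F$ vanishes along
the line. A non-singular point counts once and a branch point twice. By Rolle's
theorem, $m_F(z)$ is upper semicontinuous in $(F,z)$. We call $F$
\textit{admissible} if $m_F\le3$ everywhere. This is an open condition.

\begin{definition}
An isotopy $F_t$ performs a \textit{tetrahedral move} at $t=0$ if
$m_{F_0}\ge4$ at exactly one point, and near this point the shadow of $F_t$
consists of four sheets $\phi_i(z,t)=0$, any three of them transverse, with
\[
\det\frac{\partial(\phi_1,\ldots,\phi_4)}{\partial(z,t)}\ne0 .
\]
Number the sheets from bottom to top, and take $\phi_i>0$ on the positive sides.
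The sign of the determinant is then the \textit{sign} of the move.
\end{definition}

We use Roseman's theorem in the following form.

\begin{theorem}[Roseman \cite{R}]\label{thm:roseman}
An isotopy between surfaces with generic projections can be approximated,
with its ends fixed, by a \emph{generic} isotopy. Under a generic isotopy the
diagram changes by isotopies of $\R^3$ and finitely many Roseman moves in their
standard local forms. Conversely, every sequence of Roseman moves comes from a
generic isotopy.
\end{theorem}

The standard form of $T2$ is a tetrahedral move as defined above, and the
surface stays admissible during the other six moves. Hence two diagrams are
related without $T2$ if and only if the surfaces are joined by a path of
admissible surfaces.

Fix a surface-link $K$. A \textit{marked surface} is a point of the universal
cover of the space of oriented surfaces isotopic to $K$. Let $\cS$ be the set of
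path components of the space of admissible marked surfaces, and let $[F]\in\cS$
be the component of $F$.

Put $G=\pi_1(\R^4-K)$, where the outside of a large ball serves as the base
point. The \textit{fundamental quandle} $X$ is the set of homotopy classes of
paths in the exterior of $K$ which run from the boundary of a tubular
neighbourhood to the base point. The group $G$ acts on $X$ from the right. Each
$x\in X$ determines a meridian $\mu(x)\in G$, and $x\mu(x)=x$. We orient
meridians so that they descend on the negative side of a sheet and ascend on its
positive side. The map $x\mapsto\mu(x)$ gives the Wirtinger-type presentation
\begin{equation}\label{eq:wirtinger}
G=\langle\, e_x\ (x\in X)\mid e_xe_{y\mu(x)}=e_ye_x\ (x,y\in X)\,\rangle ;
\end{equation}
see \cite[\S3]{FR}. A marking identifies the group and the quandle of a surface
with $G$ and $X$.

Suppose that a vertical line meets a marked surface in exactly $n$ points
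$p_1,\ldots,p_n$, listed from bottom to top, none of them singular. For
$\eps\in\{\pm\}^n$, orient the line upwards and divert it round each $p_i$ on the
side $\eps_i$. Let $g\in G$ be the class of the diverted line. Let $x_i\in X$ be
the class of the path which starts straight up from $p_i$ and then follows the
diverted line. We call $(g;x_1,\ldots,x_n)$ the \textit{$\eps$-label} of the line,
and simply its \textit{label} when $\eps=(-,\ldots,-)$. Changing $\eps_i$ from
$-$ to $+$ has the effect
\begin{equation}\label{eq:switch}
(g;x_1,\ldots,x_n)\longmapsto
(g\mu(x_i);\,x_1\mu(x_i),\ldots,x_{i-1}\mu(x_i),\,x_i,\ldots,x_n).
\end{equation}
So for each $\eps$ the label and the $\eps$-label are related by a fixed
bijection of $G\times X^n$. For $n=0$ we obtain an element $g_R\in G$ for each
region $R$. For $n=1$ we call $x_1$ the \textit{colour} of the sheet at $p_1$.

Let $C_n$ be the free abelian group on $G\times X^n$ modulo the
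\textit{degenerate} tuples, those with $x_i=x_{i+1}$ for some $i$. For a tuple
$\lambda$, let $\partial_i^-\lambda$ be obtained by deleting $x_i$, and let
$\partial_i^+\lambda$ be obtained by applying \eqref{eq:switch} and then deleting
$x_i$. With
\[
\partial\lambda=\sum_{i=1}^n(-1)^i(\partial_i^-\lambda-\partial_i^+\lambda),
\]
this is the quandle chain complex of $X$ with coefficients in $\Z G$.

\begin{definition}
Put $\cT=C_4/\partial C_5$. The \textit{length} $\|a\|$ of $a\in\cT$ is the least
$N$ such that $a=\pm\lambda_1\pm\cdots\pm\lambda_N$ with
$\lambda_j\in G\times X^4$. For a generic isotopy $\gamma$ of marked surfaces, let
$\tau(\gamma)\in\cT$ be the signed sum of the labels of its tetrahedral moves.
For a marked surface $F$ with generic projection, let $c(F)\in C_3$ be the sum of
the labels of its triple points, with the signs of
$\det\partial(\phi_1,\phi_2,\phi_3)/\partial z$.
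\end{definition}

\begin{proposition}\label{prop:inv}
Let $\gamma$ be a generic isotopy from $F_0$ to $F_1$.
\begin{enumerate}
\item[(i)] We have $c(F_0)-c(F_1)=\partial\tau(\gamma)$.
\item[(ii)] The class $\tau(\gamma)$ depends only on the homotopy class of
$\gamma$ with fixed ends.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), let $B=[0,1]$ and $n=3$. For (ii), let $B$ be a disc parametrizing a
null-homotopy of a generic loop, and let $n=4$. In both cases we have a family of
marked surfaces $F_b$, $b\in B$. Let $W_j$ be the set of $(b,p_1,\ldots,p_j)$,
where the $p_i$ are distinct points of $F_b$ on one vertical line, listed from
bottom to top. By multijet transversality we may assume that $W_n$ is a
$1$-manifold, $W_{n+1}$ is discrete and $W_{n+2}$ is empty. We may also assume
that no $p_i$ occurring in $W_n$ is singular, since this condition has
codimension two. Orient $W_n$ as the zero set of $(\phi_1,\ldots,\phi_n)$ in
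$\R^3\times B$.

Call a point of $W_n$ a \textit{jump point} if its line contains a further point
of $F_b$. Further points cannot converge to one of the $p_i$, because the $p_i$
are non-singular. So the jump points form a closed discrete subset of $W_n$.
Away from them the label is locally constant.

There is a $\delta>0$ such that the ball of radius $2\delta$ about any point of
any $F_b$ meets $F_b$ in one unknotted disc. In such a ball, all paths from the
disc to a given point are homotopic. Hence $x_i=x_{i+1}$ whenever
$|p_i-p_{i+1}|<\delta$. Thus the label, as an element of $C_n$, vanishes outside
a compact part of $W_n$. It follows that the signed sum of the labels over
$\partial B$ equals the sum of all the jumps of the label, and that both sums are
finite.

Near a point of $W_{n+1}$ with label $\lambda$, the functions
$\phi_1,\ldots,\phi_{n+1}$ are coordinates on $\R^3\times B$; let $\sigma=\pm1$
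be their orientation. The corresponding branches of $W_n$ are the coordinate
axes. The $i$th axis is oriented by $\sigma(-1)^{n+1-i}$, and its label is
$\partial_i^-\lambda$ for $\phi_i<0$ and $\partial_i^+\lambda$ for $\phi_i>0$. So
these $n+1$ jumps add up to $(-1)^n\sigma\,\partial\lambda$.

For $n=3$ the sum over $\partial B$ is $c(F_1)-c(F_0)$, which proves (i). For
$n=4$ it is, up to an overall sign, the signed sum of the labels of the
tetrahedral moves in the loop. This sum therefore lies in $\partial C_5$, which
proves (ii).
\end{proof}

\section{Balloons}\label{sec:balloons}

A \textit{slab} is a $3$-dimensional submanifold of $\R^4$ which is nowhere
tangent to a vertical line. A \textit{plate} is a $3$-ball in $\R^4$ which $\pi$
embeds in $\R^3$. A plate is \textit{round} if it has constant height and its
shadow is a round ball.

\begin{definition}
A \textit{system of balloons} $V$ on a marked surface $F$ consists of disjoint
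plates $V_1,\ldots,V_k$ in $\R^4-F$, together with a \textit{string} for each
$V_i$. This is a path from a non-singular point of $F$ to $\partial V_i$ whose
interior avoids $F$ and all the plates. Its shadow must leave the sheet of $F$
transversally and reach $\pi(V_i)$ transversally from the outside. The
\textit{sign} of a string is the side on which it leaves $F$. Strings may meet
themselves and each other. The system is \textit{admissible} if the surface
$L=F\cup\partial V_1\cup\cdots\cup\partial V_k$ is admissible.
\end{definition}

Any generic motion of $F$ and the plates which keeps them disjoint can be
followed by the strings. This is the isotopy extension theorem, together with the
fact that the foot of a string can avoid the singular points, which form curves
in the $3$-dimensional track of $F$.

Suppose that the strings are disjointly embedded and nowhere vertical. For each
string choose a slab which contains it and contains neighbourhoods of its two
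ends in $L$. This amounts to extending a height function, so the choices form a
convex set. Join $F$ to $\partial V_i$ by a thin tube around the string inside
this slab, and call the resulting surface $F^V$. Each solid tube, together with
its plate, is a $3$-ball meeting $F$ in a disc. Pushing these discs across the
balls gives an isotopy from $F$ to $F^V$, called \textit{inflation}, which
orients and marks $F^V$. The outer side of $\partial V_i$ then has the sign of
its string.

We say that the strings are \textit{in general position} if their shadows are
disjoint embedded arcs along which $m_L\le1$. The next lemma is the key to the
paper.

\begin{lemma}\label{lem:tube}
If $V$ is admissible, its strings are in general position and the tubes are thin
enough, then $F^V$ is admissible. The class $[F^V]\in\cS$ depends only on the
path component of $(F,V)$ in the space of marked surfaces with admissible systems
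of balloons.
\end{lemma}

\begin{proof}
Let $(F_t,V_t)$, $t\in[0,1]$, be a path of admissible systems whose strings are
in general position at both ends. After a small perturbation, $L_t$ is a generic
isotopy without tetrahedral moves. Let $Z_j\subset\R^3\times[0,1]$ be the set
where $m_{L_t}\ge j$. Then $Z_4$ is empty and $\dim Z_j\le4-j$.

The strings sweep out surfaces in $\R^4\times[0,1]$. By general position we may
assume the following.
\begin{itemize}
\item At every time the strings are disjointly embedded, since $2+2<5$. They are
nowhere vertical, since verticality has codimension three.
\item The shadows of these surfaces in $\R^3\times[0,1]$ miss $Z_3$, since
$2+1<4$. This includes the ends of the strings, which trace curves in the
$3$-dimensional track of $L_t$.
\item These shadows meet themselves and each other only in isolated double
points, and these points lie off $Z_1$.
\end{itemize}
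So a vertical line contains at most two points of the strings. If it contains
none, then $m_{L_t}\le3$ there; if it contains one, then $m_{L_t}\le2$; and if it
contains two, then $m_{L_t}=0$. In every case the line meets the union of $L_t$
and the strings in at most three points, counted with multiplicity on $L_t$.

Choose the slabs continuously in $t$. We claim that all the surfaces $F_t^{V_t}$
are admissible if the tubes are thin enough. Otherwise there are thinner and
thinner tubes, with times and lines for which $m\ge4$. We may assume that these
converge to a time $t$ and a line $\ell$. The intersection points accumulate at
points of $\ell$ on $L_t$ or on the strings. Near a point of a string, ends
included, the inflated surface lies in a slab and so contributes at most one.
Near any other point it contributes at most the order of contact of $L_t$ with
$\ell$. The total is at most three, a contradiction.

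The inflations vary continuously with $t$, so $F_t^{V_t}$ is a path of marked
surfaces. The same argument for a constant path proves the first assertion, and
shows that the choices of slabs and tubes do not matter.
\end{proof}

Thus every admissible system has a well-defined class $[F;V]\in\cS$.

\begin{definition}
A \textit{letter} is a pair $(x,\eps)\in X\times\{\pm\}$. A \textit{pattern} $P$
is a finite set of round plates at distinct heights, each carrying a letter,
whose boundaries form an admissible surface. Let $R$ be a region of an admissible
marked surface $F$. Shrink $P$ horizontally and translate it, so that it lies
over a round ball in $R$ and higher than all of $F$. Tie each plate with letter
$(x,\eps)$ to $F$ by a string of sign $\eps$ and class $x$. (A path from $F$ to
the half-space above $F$ has a well-defined class in $X$.) Denote the class of
this system by $[F;P,R]$. If $R$ is the unbounded region, denote it by $T_P[F]$.
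\end{definition}

\begin{lemma}\label{lem:commute}
The class $[F;P,R]$ does not depend on the choices made. The maps
$T_P\co\cS\to\cS$ are well defined and commute with each other, and a composite
of two of them is again of this form.
\end{lemma}

\begin{proof}
Any two placements of $P$ are joined by a path of placements, along which the
strings keep their signs and classes. So it is enough to compare two strings with
the same letter $(x,\eps)$ ending on the same plate. Removing the plates does not
change the fundamental group, and the sphere on which a string may end is
connected. Hence the two strings are homotopic, avoiding $F$ and the plates,
through paths which leave a component $F'$ of $F$ in arbitrary normal directions.

Let $E$ be the normal circle bundle of $F'$. Let $E^\eps\subset E$ consist of the
directions, at non-singular points, which project to the side $\eps$. The
homotopy can be deformed into a homotopy through strings, provided that $E^\eps$
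is connected and $\pi_1(E^\eps)\to\pi_1(E)$ is onto. We may assume that $F$ has a
generic projection with a branch point on $F'$, since an admissible isotopy
creates a pair of branch points in a small disc away from the strings. Then
$E^\eps$ is a bundle of half-circles over $F'$ minus finitely many points. It is
connected, and its fundamental group maps onto $\pi_1(F')$. The normal component
of the vertical vector field has a simple zero at a branch point, so a small loop
round that point maps to the class of a fibre of $E$. Both conditions therefore
hold, and Lemma~\ref{lem:tube} gives the first assertion.

If $F$ moves along an admissible path, place $P$ far from the whole path and
higher than it. Then Lemma~\ref{lem:tube} shows that $T_P[F]$ depends only on
$[F]$.

Let $P$ and $P'$ be patterns. To compute $T_PT_{P'}[F]$, place $P$ far from $P'$
and choose its strings to start on $F$ and avoid the balloons of $P'$. Deflating
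$P'$ does not move these strings, so their classes are the same on $F$ as on the
inflated surface. Thus $T_PT_{P'}[F]$ is the class of the system formed by $P$
and $P'$ side by side. The two can exchange places over the unbounded region
while their shadows stay disjoint. This proves the remaining assertions.
\end{proof}

The following construction will be used twice.

\begin{remark}[Pinching off a ball]\label{rmk:pinch}
Let $A$ be the equatorial disc of a round plate, and let $H$ be one of the two
closed half-balls. Let $V\subset H$ be a round ball which is centred on the axis
and misses the boundary of the plate; it may touch $A$. Push the interior of $A$
into $H$ until it has passed $V$, obtaining a disc $A'$, and tie $V$ to $A'$ by a
string along the axis.

Now shrink $H$ onto the union of $V$, the solid tube and the part of $H$ behind
$A'$, always keeping $V$ inside. This can be done in a half-plane and then rotated
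about the axis. It deforms $A$ into the inflated disc $(A')^V$, through discs
which lie in $H$ and miss the interior of $V$. We call this isotopy
\textit{pinching off} $V$. It is homotopic to the push followed by inflation,
because the space of discs in a $3$-ball with a given boundary is contractible
\cite{Hatcher}. So the two isotopies induce the same marking.
\end{remark}

For a word $w=(x_1,\eps_1)\cdots(x_k,\eps_k)$, put
$\mu(w)=\mu(x_1)^{\eps_1}\cdots\mu(x_k)^{\eps_k}$. Let $Pw$ be the pattern
obtained from $P$ by adding $k$ round plates which carry these letters in order.
Each new plate is lower than all the preceding plates, and its shadow contains
theirs in its interior.

A path in $\R^3$ which crosses a diagram transversally at points with $m=1$
\textit{reads} a word. Each crossing contributes the colour of the sheet and the
side which the path enters. If the path runs from a region $R$ to the unbounded
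region and reads $w$, then \eqref{eq:switch} gives
\begin{equation}\label{eq:read}
g_R\,\mu(w)=1 .
\end{equation}

\begin{lemma}\label{lem:cross}
Let $F$ have a generic projection. If a path from $R$ to the unbounded region
reads $w$, then $[F;P,R]=T_{Pw}[F]$.
\end{lemma}

\begin{proof}
By induction it suffices to consider a single crossing, from $R$ to $R'$ with
letter $a$, and to show that $[F;P,R]=[F;Pa,R']$.

Choose strings for $P$ which avoid the point of $F$ over the crossing. Take a
small ball $B$ about the crossing. We may assume that the part of $F$ over $B$ is
the equatorial disc $A$ of a round plate $B\times\{h\}$ which the strings avoid.
Move $P$, staying higher than $F$, to lie over the interior of a small ball $b$
centred on the axis of $B$ on the side of $R$. Put the strings in general
position and inflate.

Now pinch off $b\times\{h\}$ from $A$. The moving disc never passes under the
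interior of $b$. Over the rest of $B$, the remaining part of the surface consists
of tubes with disjoint embedded shadows. So $m\le2$ wherever the surface changes,
and the isotopy is admissible.

The result is the inflation of a system on a surface $F'$, obtained from $F$ by
pushing $A$ back past $b$. This system has one new plate $b\times\{h\}$. It is
lower than the others, and its string leaves the sheet on the side of $R'$. Raise
the new plate above $F'$, keeping it below the others; its string then has the
letter $a$. Finally shrink $Pa$, move it out of $B$ into $R'$, and restore $F'$ to
$F$. Lemma~\ref{lem:tube} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:local}
Consider a tetrahedral move from $F_-$ to $F_+$, and let $R$ be the vanishing
tetrahedron of $F_-$. Let $y_i$ be the colour of the face of $R$ on the $i$th
sheet, and let $\eps_i$ be the side of that sheet on which $R$ lies. Then
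\[
[F_+]=[F_-;P,R],
\]
where $P$ consists of four plates with letters $(y_i,\eps_i)$, whose positions
depend only on $\eps=(\eps_1,\ldots,\eps_4)$ and on the sign of the move.
\end{lemma}

\begin{proof}
Let $n_1,\ldots,n_4$ be the unit vectors at the vertices of a regular
tetrahedron, so that $\sum n_i=0$. After isotopies of $\R^3$ and vertical
isotopies, the move has the standard form: over a large ball $B$ about the
origin, $F_t$ consists of four flat discs
\[
n_i\cdot z=-t,\qquad\text{height }h_i,\qquad h_1<h_2<h_3<h_4 .
\]
We may take $\phi_i=-\eps_i(n_i\cdot z+t)$. Hence $\eps$ and the sign of the move
determine $(n_1,\ldots,n_4)$ up to rotation.

Put $H_i=\{n_i\cdot z\ge0\}$, and note that $\bigcap H_i=\{0\}$. Let $V_i$ be the
round plate of height $h_i$, radius $1$ and centre $n_i$. Pinch off $V_i$ from
the $i$th sheet of $F_0$, for all $i$ simultaneously, choosing the pushed discs
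to miss the ball $|z|<3$. This gives an isotopy $F_{0,s}$, $s\in[0,1]$, from $F_0$
to the inflation of the four balloons on a surface $F_0'$. During this isotopy
the shadow of the $i$th sheet lies in $H_i$ and is tangent to $\partial H_i$ at
the origin. So the origin remains the only point with $m\ge4$.

For small $|t|$, translate the whole construction on the $i$th sheet by $-tn_i$.
This gives surfaces $F_{t,s}$ and $F_t'$, and plates $V_{i,t}$. For each $s$, the
equations of the four sheets are coordinates in $(z,t)$ near $(0,0)$. By
compactness and semicontinuity, $F_{t,s}$ is therefore admissible for all $s$ when
$t\ne0$ is small. No other sheet passes over or under the four strings, so the
tubes can be made as thin as we like. Hence $[F_+]=[F_t';V_t]$ for small $t>0$.

The surfaces $F_t'$ are admissible for all small $|t|$, because $F_0'$ is. Fix a
small $t>0$, and take $F_-=F_{-t}$. Shrink the plates $V_{i,t}$ together towards
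the vertical axis, until they lie over a small ball in $R$. Then deform $F_t'$ to
$F_{-t}'$, and undo the pushes to reach $F_{-t}$. In this last step the sheets
stay in the half-spaces $n_i\cdot z\ge t$, which miss $R$ and have no common
point. So the system remains admissible throughout.

Raise the plates above the surface. The $i$th string then leaves the $i$th face
of $R$, enters the column over $R$ and goes up, so its letter is $(y_i,\eps_i)$.
Finally, the four unit spheres with centres $(1-t)n_i$ have no common point for
any $0<t<1$. Hence the shape of the pattern can be normalized by taking $t=1/2$.
\end{proof}

\begin{proposition}\label{prop:group}
The maps $T_P$ form an abelian group $\cG$, which acts freely and transitively on
$\cS$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:commute} they form a commutative monoid. Any two classes in
$\cS$ are joined by a generic isotopy, so Lemmas~\ref{lem:cross}
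and~\ref{lem:local} show that the action is transitive. If $Ts=T's$ for one
$s\in\cS$, then $TUs=UTs=UT's=T'Us$ for all $U\in\cG$, and hence $T=T'$. Given
$T$, choose $T'$ with $T'Ts=s$. Then $T'T$ is the identity.
\end{proof}

We write $\cG$ additively, and denote by $s'-s$ the element which takes $s$ to
$s'$.

\section{The number of tetrahedral moves}\label{sec:main}

Suppose that round plates lie higher than $F$, over its unbounded region, and are
inflated. If the upward ray from a point of $\partial V_i$ meets no other
balloon, then its class in $X$ is the class of the string of $V_i$. Indeed,
deflation drags the initial point of the ray back along the string. In
particular, if we inflate the nested plates of a word $w$, then a radial path
from the innermost region which avoids the tubes reads $w$.

\begin{lemma}\label{lem:realize}
Take $n$ round plates of increasing heights, the shadows of whose boundaries pass
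through a point $z$ with outer normals $\nu_1,\ldots,\nu_n$. Let
$\lambda\in G\times X^n$. Then we can give the plates positive letters, and
surround them by the plates of a word, so that inflation on any marked surface
produces over $z$ exactly $n$ sheets, with positive normals $\nu_i$ and label
$\lambda$.
\end{lemma}

\begin{proof}
Use letters $(x_i,+)$ and a word $w$, and keep the strings away from
$\pi^{-1}(z)$. The line diverted to the positive sides passes outside the $n$
plates. By the observation above and \eqref{eq:read}, the $(+,\ldots,+)$-label is
$(\mu(w)^{-1};x_1,\ldots,x_n)$. This is an arbitrary element of $G\times X^n$,
and hence so is the label.
\end{proof}

\begin{lemma}\label{lem:word}
The map $T_{Pw}$ depends only on $P$ and $\mu(w)$.
\end{lemma}

\begin{proof}
Suppose that, for some marked surface, two paths from the same region to the
unbounded region read $w$ and $w'$. Then $T_{Pw}=T_{Pw'}$ by
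Lemma~\ref{lem:cross} and Proposition~\ref{prop:group}. By \eqref{eq:wirtinger},
it suffices to find such a surface in the following two cases.

First let $w=uv$ and $w'=u(x,\eps)(x,-\eps)v$. Inflate the nested plates of $w$,
together with a small plate with letter $(x,-\eps)$. Place the small plate higher
than the others, over the shell between the plates of $u$ and those of $v$. An
outward path reads $w$ if it avoids the shadow of the small plate, and $w'$ if it
passes through that shadow.

Next let $w=u(x,+)(y\mu(x),+)v$ and $w'=u(y,+)(x,+)v$. Start from the nested
plates of $w$. Displace the two middle plates so that the shadows of their
boundaries intersect, while both shadows still contain those of $u$ and lie
inside those of $v$. By \eqref{eq:switch}, the colour $y\mu(x)$ of the lower
sphere becomes $y$ under the upper plate. So an outward path reads $w$ or $w'$,
according to which of the two spheres it crosses first.
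\end{proof}

\begin{proposition}\label{prop:d}
There is a homomorphism $d\co\cT\to\cG$ such that
$[F_1]-[F_0]=d(\tau(\gamma))$ for every generic isotopy $\gamma$ from $F_0$ to
$F_1$.
\end{proposition}

\begin{proof}
Consider a tetrahedral move, with the notation of Lemma~\ref{lem:local}. By
Lemmas~\ref{lem:cross}, \ref{lem:local} and~\ref{lem:word} and by
\eqref{eq:read}, the difference $[F_+]-[F_-]$ depends only on the sign $\sigma$
of the move, on $\eps$, and on $(g_R;y_1,\ldots,y_4)$. The last tuple is the
$\eps$-label of the quadruple point. So the difference is a function
$d(\lambda,\sigma,\eps)$, where $\lambda$ is the label.

In each of the following steps we use Lemma~\ref{lem:realize} to produce a
surface with prescribed sheets over the origin of $\R^3$, such that the origin is
an isolated point of the set $\{m\ge4\}$. After a small perturbation elsewhere,
it is the only point of this set. We then move the sheets slightly, in a family
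with two parameters.

(a) \textit{The function $d$ does not depend on $\eps$.}
Fix $j$, and choose unit vectors $\nu_1(r),\ldots,\nu_4(r)$ which span $\R^3$ and
satisfy $\sum a_i(r)\nu_i(r)=0$. Here $r$ is small, $a_j(r)$ has the sign of $r$,
and the other $a_i(r)$ are non-zero with prescribed signs. Realize $\lambda$ with
normals $\nu_i(0)$, and move the sheets so that
\[
\phi_i=\nu_i(r)\cdot z-a_i(r)\,t+O(|z|^2).
\]
The Jacobian in $(z,t)$ is non-zero, and we can give it either sign by reflecting
all the $\nu_i$. For small $(r,t)$, the surface is admissible exactly when
$t\ne0$. For $r\ne0$, increasing $t$ through $0$ is a tetrahedral move whose
vanishing tetrahedron is given by $a_i\phi_i>0$; so $\eps_i$ is the sign of
$a_i(r)$. The moves for $r>0$ and $r<0$ have the same label and sign, start in
the same class and end in the same class. They differ exactly in $\eps_j$. This
proves (a).

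Reversing a move keeps its label and changes its sign. We may therefore write
$d(\lambda,\sigma,\eps)=\sigma\,d(\lambda)$, and extend $d$ linearly to the free
abelian group on $G\times X^4$. The stated formula then holds for signed sums of
labels. In particular, $d$ vanishes on the sum belonging to any null-homotopic
loop.

(b) \textit{We have $d(\partial\lambda)=0$ for $\lambda\in G\times X^5$.}
Realize $\lambda$ by five sheets, any three of them transverse, and translate two
of the sheets in their normal directions. A small circle in the parameter plane
contains ten tetrahedral moves. By the local computation in the proof of
Proposition~\ref{prop:inv}, their signed sum is $\pm\partial\lambda$.

(c) \textit{We have $d(\lambda)=0$ if $\lambda$ is degenerate.}
Realize a label $(g;x_1,x_2,x_3)$. By an isotopy in a small $4$-ball, give the
$i$th sheet a branch point over the origin, in general position with respect to
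the other two sheets. Translate these two sheets together, parallel to a plane
transverse to their double curve. The surface fails to be admissible exactly when
this curve meets the double arc issuing from the branch point. In the parameter
plane this happens along an arc issuing from the origin. Hence a small circle
contains exactly one tetrahedral move, and $d$ vanishes on its label.

This label is obtained from $(g;x_1,x_2,x_3)$ by repeating $x_i$ and multiplying
$g,x_1,\ldots,x_{i-1}$ by $\mu(x_i)^k$. The integer $k$ records how the diverted
line passes through the small $4$-ball, and does not depend on the label. Every
degenerate tuple arises in this way, which proves (c).

By (b) and (c), $d$ descends to $\cT$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $\gamma$ be a generic isotopy of surface-links from $F_0$ to $F_1$.
\begin{enumerate}
\item[(i)]
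Among the generic isotopies homotopic to $\gamma$ with fixed ends, the least
number of tetrahedral moves is $\|\tau(\gamma)\|$.
\item[(ii)]
For fixed $F_0$, the assignment $[F_1]\mapsto\tau(\gamma)$ is a bijection from
$\cS$ to $\cT$.
\end{enumerate}
In particular, the least number $t(D_0,D_1)$ of tetrahedral moves in a sequence of
Roseman moves between the diagrams $D_0$ and $D_1$ of $F_0$ and $F_1$ is the
minimum of $\|\tau(\gamma)\|$ over all isotopies $\gamma$ from $F_0$ to $F_1$.
\end{theorem}

\begin{proof}
We first claim that a tetrahedral move with any prescribed label and sign can be
started from any class in $\cS$. Take the four plates $V_{i,t}$ from the proof of
Lemma~\ref{lem:local}, with letters and a surrounding word given by
Lemma~\ref{lem:realize}. For small $t\ne0$ they form a pattern, which we denote by
$P_-$ or $P_+$ according to the sign of $t$. Inflate this family on a marked
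surface $F$ with generic projection, using strings in general position. As $t$
increases through $0$, we obtain a tetrahedral move which starts in $T_{P_-}[F]$
and has the prescribed label. Its sign is changed by reflecting the vectors
$n_i$. Since $T_{P_-}$ is a bijection of $\cS$, the claim follows.

(i) Proposition~\ref{prop:inv} shows that at least $N=\|\tau(\gamma)\|$ moves are
needed. Write $\tau(\gamma)=\sigma_1\lambda_1+\cdots+\sigma_N\lambda_N$ with
$\sigma_j=\pm1$. By the claim, there is a path of marked surfaces starting at
$F_0$ which is admissible except for $N$ tetrahedral moves with these signs and
labels. By Proposition~\ref{prop:d} it ends in the class
$[F_0]+d(\tau(\gamma))=[F_1]$. Continue it to $F_1$ by an admissible path, and
perturb it to be generic. The result has exactly $N$ tetrahedral moves. It is
homotopic to $\gamma$, because the two paths have the same ends in the universal
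cover.

(ii) The assignment is well defined by Proposition~\ref{prop:inv}, injective by
Proposition~\ref{prop:d}, and surjective by the claim.

The last assertion follows from (i) and Theorem~\ref{thm:roseman}.
\end{proof}

\begin{corollary}\label{cor:cyclic}
Let $K$ be a surface-link.
\begin{enumerate}
\item[(i)]
If $\pi_1(\R^4-K)\cong\Z$, then any two diagrams of $K$ are related by Roseman
moves other than the tetrahedral move.
\item[(ii)]
Otherwise, for every diagram $D$ of $K$ and every $N\ge0$, there is a diagram
$D'$ of $K$ with $t(D,D')=N$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Here $K$ is connected, so $G$ acts transitively on $X$. For any $x\in X$, the
group $G$ is generated by $\mu(x)$, which fixes $x$. So $X$ is a point, $C_4=0$
and $\cT=0$.

(ii) By \eqref{eq:wirtinger} there are distinct elements $x,y\in X$. Put
$\lambda=(1;x,y,x,y)$. The terms of $\partial\lambda$ with first entry $1$ add up
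to $(1;x,y,x)-(1;y,x,y)$, so $\partial\lambda\ne0$.

Let $|\cdot|$ be the $\ell^1$-norm on $C_3$ with respect to the basis of
non-degenerate tuples. The number $|c(F)|$ does not depend on the marking, and a
tetrahedral move changes it by at most $8$. Let $F$ have the diagram $D$. By
Theorem~\ref{thm:main}(ii) and Proposition~\ref{prop:inv}(i), there are marked
surfaces $F_k$ with $c(F_k)=c(F)-k\,\partial\lambda$ for all $k$. So $t(D,\cdot)$
is unbounded. It changes by at most one under each Roseman move, and therefore
takes every value $N$.
\end{proof}

\begin{remark}
By \cite[Theorem~11.7A]{FQ}, a $2$-knot with group $\Z$ is topologically
unknotted. So a $2$-knot is topologically unknotted if and only if all of its
diagrams are related without tetrahedral moves.
\end{remark}

We turn to the setting of \cite{Satoh,TT}. A diagram is \textit{regular} if it has
no branch points. An isotopy is \textit{regular} if none of its surfaces has a
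singular point, and diagrams joined by such an isotopy are
\textit{regular-equivalent}. For a surface with a regular diagram, let $X^r$ be
its \textit{fundamental rack} \cite{FR}: the set of homotopy classes of paths from
the upward push-off of the surface to the base point. Define $C_n^r$, $\cT^r$,
$\tau^r$ and $c^r$ as before, using $X^r$, but without dividing by the degenerate
tuples.

\begin{theorem}\label{thm:regular}
Among the generic regular isotopies homotopic to a given one $\gamma$ through
regular isotopies with fixed ends, the least number of tetrahedral moves is
$\|\tau^r(\gamma)\|$. For a fixed initial surface, every element of $\cT^r$ occurs
as $\tau^r(\gamma)$.
\end{theorem}

\begin{proof}
Take markings in the universal cover of a component of the space of surfaces
without singular points. Inflation, pinching off and the homotopies between them
take place inside slabs, so they create no singular points. A string of either
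sign has a class in $X^r$, obtained by turning its initial direction upwards. The
presentation \eqref{eq:wirtinger} also holds for $X^r$ \cite[\S3]{FR}.

Singular points played a role at only three places in the proof of
Theorem~\ref{thm:main}. In Proposition~\ref{prop:inv}, the manifold $W_n$ is now
compact, so degenerate tuples need not vanish. In Lemma~\ref{lem:commute},
strings with the same sign and the same class in $X^r$ are homotopic through
strings by definition, so no branch point has to be created. In
Proposition~\ref{prop:d}, step (c) is omitted. The rest of the proof is unchanged.
\end{proof}

\begin{corollary}\label{cor:regular}
For every regular diagram $D$ of a $2$-knot and every $N$, there is a diagram $D'$
regular-equivalent to $D$ such that any sequence of Roseman moves between $D$ and
$D'$ without branch points contains at least $N$ tetrahedral moves.
\end{corollary}

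\begin{proof}
The push-off is simply connected, so $G$ acts freely on $X^r$. In particular $X^r$
has distinct elements $x$ and $y$. As before $\partial(1;x,y,x,y)\ne0$, and the
proof of Corollary~\ref{cor:cyclic}(ii) applies to $c^r$.
\end{proof}

For the trivial $2$-knot, then, the number of tetrahedral moves needed is
unbounded when branch points are forbidden, and is zero when they are allowed.

Finally we forget the heights. For regularly homotopic generic immersions
$f,f'\co\Sigma\to\R^3$ of a closed surface, let $Q(f,f')\in\{0,1\}$ be the parity
of the number of quadruple points of a generic regular homotopy between them. It
does not depend on the regular homotopy \cite{Nowik}.

\begin{theorem}\label{thm:immersion}
Let $\Sigma$ be a closed connected orientable surface. Any two regularly homotopic
generic immersions $f,f'\co\Sigma\to\R^3$ are joined by a generic regular homotopy
with exactly $Q(f,f')$ quadruple points.
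\end{theorem}

\begin{proof}
Orient $\Sigma$. Let $\cS$ now be the set of path components of the space of
immersions which are regularly homotopic to $f$ and have no quadruple point. We
repeat the argument with the heights erased. Plates become balls in $\R^3$,
strings become paths in $\R^3$ issuing from a specified point of $\Sigma$, slabs
become immersed $3$-manifolds, and isotopies become regular homotopies. The
requirements of disjointness in $\R^4$ are dropped, and $m$ is the number of
preimages. Every proof of admissibility above was a count of preimages, and so
remains valid. No marking is needed, and the parametrization of an inflated or
pinched disc is unique up to isotopy.

Since $\Sigma$ is connected, any two strings of the same sign ending on the same
ball are homotopic. Accordingly we take $X$ to be a point and $G$ to be infinite
cyclic with generator $\mu$. We put $g_R=\mu^k$, where $k$ is the algebraic number
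of sheets crossed by a path from the unbounded region to $R$. The sheets at a
multiple point may be numbered in any order. With these conventions,
Section~\ref{sec:balloons}, Lemmas~\ref{lem:realize} and~\ref{lem:word}, steps (a)
and (b) of Proposition~\ref{prop:d}, and the claim in the proof of
Theorem~\ref{thm:main} all hold as written.

A label is now just a power $\mu^k$, and a quadruple point with this label and
sign $\sigma$ changes the class in $\cS$ by an element $\sigma d_k$ of $\cG$.
Exchanging the numbers of two sheets changes the sign but not the label, so
$2d_k=0$. Step (b) says that $d_k=d_{k+1}$. Hence every quadruple point changes the
class by the same element $d_0$, and
\[
[f']-[f]=Q(f,f')\,d_0 .
\]
If $Q(f,f')=0$, then $[f]=[f']$. If $Q(f,f')=1$, then by the claim there is a
regular homotopy from $f$ with a single quadruple point, and it ends in $[f']$.
\end{proof}

Together with the theorem of Max and Banchoff \cite{MB}, this gives the following.

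\begin{corollary}
The space of immersions $S^2\to\R^3$ without quadruple points has exactly two path
components. One contains the standard embedding and the other contains its mirror
image.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:main} classifies marked surfaces. The diagrams of $K$, up to
Roseman moves other than $T2$, correspond to the orbits in $\cS\cong\cT$ of the
group of motions of $K$. We have not computed this action in general, and it is not
needed for the corollaries above. Note also that the kernel of
$\partial\co\cT\to C_3$ is $H_4(C_*)$. When this group vanishes, an isotopy can be
freed of tetrahedral moves if and only if it carries the chain $c(F_0)$ of triple
points to $c(F_1)$.
\end{remark}

\end{document}
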